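\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cc{{\mathcal C}}
\def\aaa{{\mathcal A}}
\def\dd{{\mathcal D}}
\def\ff{{\mathcal F}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\df}{def}

\title{\bf Unitary tensor categories and bimodules over division algebras}
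\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a unitary tensor category with integral dimensions is a category of bimodules over a division algebra, however many simple objects it has. In particular, a subfactor has a model in division algebras, with the same dimensions, exactly when these dimensions are integers. The method also shows that every compact quantum group of Kac type acts faithfully on a free skew field. We give counterexamples to the corresponding statements for arbitrary dimension functions and for arbitrary Hopf algebras.
\end{abstract}

\begin{center}{\bf Contents}\end{center}
\begin{itemize}
\item[1] Introduction
\item[2] Weights and partial traces
\item[3] Tensor products of semistable pencils
\item[4] Free module categories and their rank functions
\item[5] Proof of Theorem \ref{main1} and Corollary \ref{main2}
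\item[6] Actions on free skew fields
\item[7] Examples and counterexamples
\end{itemize}

\section{Introduction}

The symmetry of an extension of division rings is recorded by a tensor category of bimodules. For a Galois extension this category is described by a group, but many other things can happen. Cohn and Schofield constructed extensions whose left and right degrees differ \cite{Cohn1,Schofield1,Schofield2}. Hopf algebra actions are another source of bimodules. Etingof and Walton \cite{EW} showed that semisimple Hopf actions on commutative domains come from groups, and Cuadra and Etingof \cite{CE} studied which finite dimensional Hopf algebras act on central division algebras. Skryabin and Van Oystaeyen \cite{SVO} proved that a Hopf action extends to an artinian classical quotient ring. This does not apply to free algebras, which are not Ore domains.

For ${\rm II}_1$ factors in place of division rings, the possible symmetries are completely known. By theorems of Popa \cite{Popa2} and Popa and Shlyakhtenko \cite{PS}, every standard invariant comes from a subfactor, and every countably generated unitary tensor category is a category of bimodules over a factor (see also \cite{GJS,BHP}). Over a division ring there is an evident constraint, since the dimension of a vector space is an integer. This leads to the following problem.

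\begin{prob}\label{problem}
\begin{itemize}
\item[(1)] Let $\cc$ be a tensor category, and let $\delta$ be an additive and multiplicative function on its non-zero objects with values in the positive integers. Is there a fully faithful monoidal functor from $\cc$ to the bimodules over a division algebra under which $\delta$ becomes the left dimension?
\item[(2)] Does every linear Hopf action on a free algebra extend to the free skew field? Does every Hopf algebra act inner faithfully on some division algebra?
\end{itemize}
\end{prob}

In this paper we study these questions without any finiteness assumption on the category or on the Hopf algebra. We show that each of them has a negative answer in general, and a positive answer in the unitary situation.

\vskip1em
Let us state our results. Let $\cc$ be a unitary multitensor category with unit object $\one=\bigoplus_{i\in I}\one_i$, and put $\cc_{ij}:=\one_i\otimes\cc\otimes\one_j$. Every simple object $X$ has an intrinsic dimension $d(X)$ and a conjugate $\overline X$.

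\begin{defn}\label{weight}
A {\it weight} on $\cc$ is a function $\chi$ from the isoclasses of simple objects to the positive real numbers such that $\chi(Z)=\chi(X)\chi(Y)$ whenever $Z$ is a direct summand of $X\otimes Y$. We put $\delta(X):=\chi(X)d(X)$ for simple $X$, and extend $\delta$ additively.
\end{defn}

The constant weight gives $\delta=d$. General weights describe the unitary pivotal structures on $\cc$ \cite{Penneys}, and they allow the left and right dimensions to differ.

\begin{thm}\label{main1}
For a unitary multitensor category $\cc$ with a weight, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $\delta(X)\in\Z$ for any $X\in\cc$.
\item[(2)] There exist division algebras $D_i$ $(i\in I)$ and a fully faithful monoidal functor $F$ from $\cc$ to the category of bimodules over $\prod_iD_i$ with the following property. For any $X\in\cc_{ij}$, $F(X)$ is a $(D_i,D_j)$-bimodule of left dimension $\delta(X)$ and right dimension $\delta(\overline X)$.
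\end{itemize}
\end{thm}

This gives an algebraic counterpart of the theorems of Popa and Shlyakhtenko.

\begin{cor}\label{main2}
Let $N\subset M$ be an irreducible inclusion of ${\rm II}_1$ factors of finite index, and let $\cc$ be the multitensor category of bimodules generated by ${}_ML^2(M)_N$ and its conjugate. The following conditions are equivalent.
\begin{itemize}
\item[(1)] The von Neumann dimensions of all bimodules in $\cc$ are integers.
\item[(2)] There exist an extension $D_N\subset D_M$ of division algebras and a fully faithful monoidal functor from $\cc$ to bimodules over $D_N\times D_M$ which sends ${}_ML^2(M)_N$ to $D_M$ and preserves left and right dimensions.
\end{itemize}
\end{cor}

For the second half of \ref{problem}, we have the following result.

\begin{thm}\label{main3}
Let $H$ be the Hopf $*$-algebra of a compact quantum group of Kac type, and let $V$ be an $H$-module with an inner product satisfying $\langle hv,v'\rangle=\langle v,h^*v'\rangle$. Then the action of $H$ on the free algebra $T(V)$ extends to the free skew field. In particular, $H$ acts faithfully on a division algebra.
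\end{thm}

The hypotheses in \ref{main1} and \ref{main3} cannot simply be dropped.

\begin{thm}\label{main4}
\begin{itemize}
\item[(1)] The category $\Rep{\rm O}(2)$ has an additive and multiplicative function with values in the positive integers which is not the left dimension for any monoidal functor to the bimodules over a division algebra.
\item[(2)] For $n\ge3$, the Hopf algebra of the free orthogonal quantum group $O_n^+$ has a linear action on $\C\langle x_1,\ldots,x_n\rangle$ which extends to no division algebra containing $\C\langle x_1,\ldots,x_n\rangle$.
\item[(3)] There exists a cosemisimple Hopf algebra which does not act inner faithfully on any division algebra.
\end{itemize}
\end{thm}

We do not determine which dimension functions other than those in \ref{weight} can be realized, and our positive results do not cover non-unitary categories.

The proof of \ref{main1} combines three existing ideas. The first is to enlarge $\cc$ by free generators, as in the construction of Guionnet, Jones and Shlyakhtenko \cite{GJS,BHP}. The second is to pass from a free algebra to a division algebra by means of a rank function, which is due to Cohn and Schofield \cite{Cohn2,Schofield1}; see \cite{MSY} for its relation to free probability. The difficulty is that the action of $\cc$ has to survive this passage, and \ref{main4}(2) shows that a Hopf action need not. The third idea removes the difficulty. We express the rank by semistability, and prove that semistability is preserved by tensor products using the canonical metrics of Kempf and Ness \cite{KN} and King \cite{King}. For ordinary matrices these metrics are given by operator scaling \cite{Gurvits,GGOW}.

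The paper is arranged as follows. In Section 2 we attach traces and partial traces to a weight. In Section 3 we prove the tensor product theorem for pencils. In Section 4 we deduce that tensoring with an object $V$ multiplies ranks by $\delta(V)$. Sections 5 and 6 contain the proofs of the positive results. In Section 7 we give examples and prove \ref{main4}.

\vskip1em
\begin{center}{\bf Conventions}\end{center}

All algebras, categories and functors are $\C$-linear, and $\C$ acts centrally on all bimodules. A division algebra is not assumed to be finite dimensional over its center. The composite of $f:X\to Y$ and $g:Y\to Z$ is written $gf$. A Hopf action is {\it inner faithful} if it is annihilated by no non-zero Hopf ideal.

By a {\it unitary multitensor category} we mean an essentially small monoidal $C^*$-category with finite dimensional morphism spaces, finite direct sums, subobjects and conjugates. Such a category is semisimple. We suppress associativity and unit constraints. We fix a set $\Irr\cc$ of representatives of the simple objects which contains the $\one_i$. For $Z\in\Irr\cc$ and $X\in\cc$, we write $X_Z:=\cc(Z,X)$ for the multiplicity space. Finally, $\cc_i:=\one_i\otimes\cc=\bigoplus_j\cc_{ij}$.

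\section{Weights and partial traces}

Throughout this section, let $\cc$ be a unitary multitensor category with a weight $\chi$.

We recall the following facts from \cite{LR}. The intrinsic dimension is additive, and $d(X\otimes Y)=d(X)d(Y)$ holds for $X\in\cc_{ij}$ and $Y\in\cc_{jl}$. The standard trace on $\End(X)$ is
$$
\tr_X(f)=\sum_{Z\in\Irr\cc}d(Z)\trace(f_Z),
$$
where $f_Z$ is the endomorphism of $X_Z$ induced by $f$. Let $r:\one_j\to w\otimes\overline w$ be part of a standard solution of the conjugate equations for $w\in\cc_{jl}$. Then
$$
E'_w:\End(X\otimes w)\to\End(X),\qquad E'_w(g):=(1_X\otimes r^*)(g\otimes1_{\overline w})(1_X\otimes r)
$$
is a morphism of $\End(X)$-bimodules which preserves adjoints, and $\tr_X\circ E'_w=\tr_{X\otimes w}$ holds for $X\in\cc_{ij}$.

\begin{defn}
For $X\in\cc_i$ and a simple object $w$, we put
$$
\Tr_X(f):=\sum_{Z\in\Irr\cc}\delta(Z)\trace(f_Z)\qquad\mbox{and}\qquad E_w:=\chi(w)E'_w.
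$$
\end{defn}

Clearly $\Tr_X$ is positive and faithful, $\Tr_X(1_X)=\delta(X)$, and $\Tr_X(gf)=\Tr_Y(fg)$ holds for $f:X\to Y$ and $g:Y\to X$.

\begin{lemma}\label{traces}
Let $X\in\cc_i$, $V\in\cc_{ki}$, $f\in\End(X)$ and $g\in\End(X\otimes w)$.
\begin{itemize}
\item[(1)] $\delta(V\otimes X)=\delta(V)\delta(X)$.
\item[(2)] $\Tr_X(E_w(g)f)=\Tr_{X\otimes w}(g(f\otimes1_w))$.
\item[(3)] $E_w(1_V\otimes g)=1_V\otimes E_w(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We may assume that $V$ and $X$ are simple. Then all simple summands of $V\otimes X$ have weight $\chi(V)\chi(X)$, and the assertion follows from the multiplicativity of $d$.

(2) The projections $p$ onto the isotypic components of $X$ are central in $\End(X)$. Hence both sides depend only on the blocks $(p\otimes1)g(p\otimes1)$, and we may assume that $X$ is a multiple of a simple object $Z$. In this case $\Tr_X=\chi(Z)\tr_X$ and $\Tr_{X\otimes w}=\chi(Z)\chi(w)\tr_{X\otimes w}$. Thus the assertion follows from the properties of $E'_w$.

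(3) This is clear from the formula for $E'_w$.
\end{proof}

\section{Tensor products of semistable pencils}

From now until the end of the proof of \ref{main1}, we assume that $\delta$ takes integer values. In this section we fix $i\in I$ and a finite family $(w_s)_{s\in S}$ of simple objects of $\cc$.

\begin{defn}
Let $X,Y\in\cc_i$. A {\it pencil} from $X$ to $Y$ is a family $\varphi=(\varphi_s:X\to Y\otimes w_s)_{s\in S}$ of morphisms. A {\it subpencil} is a pair of subobjects $X'\subset X$ and $Y'\subset Y$ such that $\varphi_s(X')\subset Y'\otimes w_s$ for any $s$. We put
$$
\df\varphi:=\max\{\delta(X')-\delta(Y')\ |\ (X',Y')\mbox{ is a subpencil}\}\ \ge0.
$$
We call $\varphi$ {\it semistable} if $\delta(X)=\delta(Y)$ and $\df\varphi=0$. We call $\varphi$ {\it balanced} if
$$
\sum_s\varphi_s^*\varphi_s=1_X\qquad\mbox{and}\qquad\sum_sE_{w_s}(\varphi_s\varphi_s^*)=1_Y.
$$
The group $\Aut X\times\Aut Y$ acts on pencils by $(g,h)\varphi:=((h\otimes1)\varphi_sg^{-1})_s$.
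\end{defn}

By semisimplicity, we have
\begin{equation}\label{quiver}
\cc(X,Y\otimes w_s)=\bigoplus_{Z,Z'\in\Irr\cc}\Hom_\C(X_Z,Y_{Z'})\otimes\cc(Z,Z'\otimes w_s).
\end{equation}
Choose a basis of each $\cc(Z,Z'\otimes w_s)$. Then a pencil is a representation of a finite bipartite quiver with vector spaces $X_Z$ and $Y_{Z'}$, and subpencils are its subrepresentations.

\begin{prop}\label{balanced}
\begin{itemize}
\item[(1)] Any balanced pencil is semistable.
\item[(2)] A pencil is semistable if and only if the closure of its orbit contains a balanced pencil.
\end{itemize}
\end{prop}

\begin{proof}
(1) By \ref{traces}(2), we have $\delta(X)=\sum_s\Tr(\varphi_s^*\varphi_s)=\sum_s\Tr(\varphi_s\varphi_s^*)=\delta(Y)$. Let $p$ and $q$ be the orthogonal projections onto the two members of a subpencil $(X',Y')$. Since $\varphi_sp=(q\otimes1)\varphi_sp$, we have
$$
\delta(X')=\sum_s\Tr(\varphi_sp\varphi_s^*)\le\sum_s\Tr\bigl((q\otimes1)\varphi_s\varphi_s^*(q\otimes1)\bigr)=\Tr_Y(q)=\delta(Y').
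$$

(2) The pencils which have a subpencil with prescribed multiplicities form a closed invariant set, since a product of Grassmannians is compact. Thus the `if' part follows from (1).

For the `only if' part, let $\varphi$ be semistable. We may assume $X\neq0$. Consider the character
$$
\theta(g,h):=\prod_Z(\det h_Z)^{\delta(Z)}(\det g_Z)^{-\delta(Z)}.
$$
King's criterion \cite[3.1]{King} says that a quiver representation which is semistable in our sense is not a zero of some semi-invariant polynomial whose weight is a positive power of $\theta$. Such a polynomial is constant on the orbits of $\ker\theta$ and vanishes at $0$. Hence the closure of $(\ker\theta)\varphi$ does not contain $0$.

Let $\psi$ be a point of this closure at which $\|\psi\|^2:=\sum_s\Tr_X(\psi_s^*\psi_s)$ is minimal. Put $P:=\sum_s\psi_s^*\psi_s$ and $Q:=\sum_sE_{w_s}(\psi_s\psi_s^*)$. Take self-adjoint $a\in\End(X)$ and $b\in\End(Y)$ with $\Tr_Xa=\Tr_Yb$. Then $(e^{ta},e^{tb})\in\ker\theta$ for any real $t$. By minimality and \ref{traces}(2),
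$$
0=\frac{d}{dt}\Big|_{t=0}\|(e^{ta},e^{tb})\psi\|^2=2\Tr_Y(Qb)-2\Tr_X(Pa).
$$
Hence the functional $(a,b)\mapsto\Tr_Y(Qb)-\Tr_X(Pa)$ is a multiple of $(a,b)\mapsto\Tr_Yb-\Tr_Xa$. This means $P=c1_X$ and $Q=c1_Y$ for a real number $c$, and $c>0$ because $\psi\neq0$. The pencil $c^{-1/2}\psi$ lies in the orbit of $\psi$ and is balanced.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{tensor}
Let $\varphi$ be a semistable pencil in $\cc_i$. For any $V\in\cc_{ki}$, the pencil $V\otimes\varphi:=(1_V\otimes\varphi_s)_s$ in $\cc_k$ is semistable.
\end{thm}

\begin{proof}
Take a balanced pencil $\psi$ in the closure of the orbit of $\varphi$. Then $V\otimes\psi$ lies in the closure of the orbit of $V\otimes\varphi$, and it is balanced by \ref{traces}(3). Apply \ref{balanced}(2).
\end{proof}

\section{Free module categories and their rank functions}

We begin by recalling what we need about free skew fields. A free algebra $R=\C\langle x_\lambda\rangle$ embeds in a division algebra $\ff$, its universal field of fractions, which has the following properties \cite{Cohn1,Cohn2}.

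\begin{itemize}
\item[(F1)] $\ff$ is the universal localization of $R$ at the square matrices which become invertible over $\ff$.
\item[(F2)] Let $\alpha:R\to K$ be a homomorphism to a division algebra. Any square matrix $A$ over $R$ such that $\alpha(A)$ is invertible is invertible over $\ff$. Moreover $\alpha$ extends to the subalgebra of $\ff$ generated by $R$ and the entries of the inverses of all such $A$.
\item[(F3)] If there are at least two variables, then the center of $\ff$ is $\C$.
\item[(F4)] (See also \cite{FR}.) Let $L=A_0+\sum_\lambda A_\lambda x_\lambda$, where $A_0$ and the $A_\lambda$ are linear maps $\C^n\to\C^m$, and let $\mathcal S$ be the span of these maps. Then the rank of $L$ over $\ff$ is
$$
n-\max_{U\subset\C^n}(\dim U-\dim\mathcal SU).
$$
\end{itemize}

Now fix a family $(w_s)_{s\in\Omega}$ in which every member of $\Irr\cc$ occurs infinitely often. For a word $\mathbf s=s_1\cdots s_n$ in $\Omega$, put $w_{\mathbf s}:=w_{s_1}\otimes\cdots\otimes w_{s_n}$. The empty word gives $\one$.

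\begin{defn}
For $i\in I$, let $\aaa_i$ be the category with the same objects as $\cc_i$ and with
$$
\aaa_i(X,Y):=\bigoplus_{\mathbf s}\cc(X,Y\otimes w_{\mathbf s}).
$$
The composite of $f:X\to Y\otimes w_{\mathbf s}$ and $g:Y\to Z\otimes w_{\mathbf t}$ is $(g\otimes1)f$, placed in the summand indexed by $\mathbf{ts}$. We call a morphism {\it linear} if it has components only at words of length at most one.
\end{defn}

Any $V\in\cc_{ki}$ gives a functor $V\otimes-:\aaa_i\to\aaa_k$ by $f\mapsto1_V\otimes f$. These functors compose according to the tensor product of $\cc$, and a morphism $V\to V'$ in $\cc$ gives a natural transformation.

Since $Y\otimes w_{\mathbf t}$ is semisimple, composition induces a bijection
$$
\bigoplus_{Z\in\Irr\cc}\cc(Z,Y\otimes w_{\mathbf t})\otimes\cc(X,Z\otimes w_{\mathbf s})\longrightarrow\cc(X,Y\otimes w_{\mathbf{ts}}).
$$
Hence $\aaa_i$ is the additive closure of the path category of a quiver. Its vertices are the members of $\Irr\cc$ lying in $\cc_i$. Its arrows $Z\to Z'$ of {\it index} $s$ are a chosen basis of $\cc(Z,Z'\otimes w_s)$.

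\begin{defn}
For every $i$ and every arrow $\alpha:Z\to Z'$, take a $\delta(Z')\times\delta(Z)$ matrix $(x^\alpha_{pq})$ of new variables. Let $\ff$ be the free skew field on all these variables. Put
$$
\omega(X):=\bigoplus_{Z\in\Irr\cc}X_Z\otimes\C^{\delta(Z)}.
$$
We define an additive functor $G$ from $\aaa_i$ to right $\ff$-vector spaces by $G(X):=\omega(X)\otimes\ff$ and $G(\alpha):=(x^\alpha_{pq})$. Thus $\dim_\ff G(X)=\delta(X)$. We denote by $\rk f$ the rank of $G(f)$.
\end{defn}

\begin{lemma}\label{generic}
Let $X,Y\in\cc_i$ and $r\ge0$. There exist $a\in\aaa_i(\one_i^r,X)$ and $b\in\aaa_i(Y,\one_i^r)$ such that, in suitable bases of $\omega(X)$ and $\omega(Y)$, the entries of $G(a)$ and $G(b)$ are distinct variables. They can be chosen to avoid any given finite set of variables.
\end{lemma}

\begin{proof}
For a simple object $Z\in\cc_i$, the spaces $\cc(\one_i,Z\otimes\overline Z)$ and $\cc(Z,\one_i\otimes Z)$ are non-zero. So there are infinitely many arrows $\one_i\to Z$ and $Z\to\one_i$. Decompose $X$ and $Y$ into simple objects, and use a new arrow for each component of $a$ and $b$.
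\end{proof}

The next lemma is Higman's linearization trick.

\begin{lemma}\label{higman}
For any $f\in\aaa_i(X,Y)$, there exist an object $M$ and automorphisms $u,v$ in $\aaa_i$ such that $u(f\oplus1_M)v$ is linear.
\end{lemma}

\begin{proof}
Let $g:X\to Y\otimes w_s\otimes w_{\mathbf t}$ be a component of $f$ at a word $s\mathbf t$ of length at least two. Put $M:=Y\otimes w_s$. Then $g=ba$, where $a\in\aaa_i(X,M)$ is $g$ placed at the word $\mathbf t$, and $b\in\aaa_i(M,Y)$ is $1_M$ placed at the word $s$. Elementary transformations take $f\oplus1_M$ to
$$
\begin{pmatrix}f-g&b\\ -a&1_M\end{pmatrix}.
$$
This replaces $g$ by components of smaller length. We reach a linear morphism after finitely many such steps.
\end{proof}

A linear morphism $f:X\to Y$ defines a pencil $\varphi(f)$. Its members are the non-zero components $X\to Y\otimes w_s$ of $f$, together with the components $X\to Y\otimes\one_j$ $(j\in I)$ of its constant term. Clearly $V\otimes f$ is linear, and it defines the pencil $V\otimes\varphi(f)$.

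\begin{lemma}\label{rankformula}
If $f\in\aaa_i(X,Y)$ is linear, then $\rk f=\delta(X)-\df\varphi(f)$.
\end{lemma}

\begin{proof}
Let $f_0$ be the constant term of $f$. For an arrow $\alpha:Z\to Z'$, let $f_\alpha:X_Z\to Y_{Z'}$ be its coefficient in (\ref{quiver}). The coefficient space $\mathcal S$ of $G(f)$ is spanned by $\omega(f_0)$ and the maps $f_\alpha\otimes e_{pq}$, where the $e_{pq}$ are matrix units. Thus a pair $(X',Y')$ of subobjects is a subpencil if and only if $\mathcal S\omega(X')\subset\omega(Y')$.

Put $m(U):=\dim U-\dim\mathcal SU$ for $U\subset\omega(X)$. By (F4), it suffices to show that $\max m=\df\varphi(f)$. The inequality $\ge$ follows from the preceding paragraph.

Since $m(U+U')+m(U\cap U')\ge m(U)+m(U')$, there is a largest subspace $U$ at which $m$ is maximal. Let $K$ be the product of the groups ${\rm GL}(\C^{\delta(Z)})$ over the simple summands $Z$ of $X\oplus Y$. It acts on $\omega(X)$ and $\omega(Y)$, and $\mathcal S$ is stable under conjugation by $K$. Hence $U$ and $\mathcal SU$ are $K$-submodules. The spaces $\C^{\delta(Z)}$ are pairwise non-isomorphic simple $K$-modules. Therefore $U=\omega(X')$ and $\mathcal SU=\omega(Y')$ for some subobjects $X'$ and $Y'$. They form a subpencil with $\delta(X')-\delta(Y')=m(U)$.
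\end{proof}

\begin{thm}\label{rank}
For any morphism $f$ in $\aaa_i$ and any $V\in\cc_{ki}$, we have
$$
\rk(V\otimes f)=\delta(V)\rk f.
$$
\end{thm}

\begin{proof}
By \ref{traces}(1), the assertion for $f$ is equivalent to the assertion for $u(f\oplus1_M)v$. So \ref{higman} allows us to assume that $f$ is linear whenever this is convenient.

If $f$ is linear and $(X',Y')$ is a subpencil of $\varphi(f)$, then $(V\otimes X',V\otimes Y')$ is a subpencil of $V\otimes\varphi(f)$. By \ref{rankformula}, we obtain the inequality $\le$ for all $f$.

Next assume that $G(f)$ is invertible. After linearization, $\varphi(f)$ is semistable by \ref{rankformula}. Then so is $V\otimes\varphi(f)$ by \ref{tensor}. Hence $G(V\otimes f)$ is invertible by \ref{rankformula} again, and the equality holds.

Finally, let $f:X\to Y$ be arbitrary and put $r:=\rk f$. Choose $a$ and $b$ as in \ref{generic}, avoiding the variables in $G(f)$. The matrix $G(f)$ has an invertible $r\times r$ submatrix. We obtain this submatrix from $G(bfa)$ by specializing the entries of $G(a)$ and $G(b)$ to $0$ and $1$. So $G(bfa)$ is invertible by (F2). By the previous case,
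$$
\rk(V\otimes f)\ge\rk(V\otimes bfa)=\delta(V)r.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{main1} and Corollary \ref{main2}}

We keep the notation of Section 4.

\begin{defn}
A {\it fraction} from $X$ to $Y$ is a diagram
$$
X\stackrel{b}{\longrightarrow}Q\stackrel{f}{\longleftarrow}P\stackrel{c}{\longrightarrow}Y
$$
in $\aaa_i$ such that $G(f)$ is invertible. Its {\it value} is the linear map $G(c)G(f)^{-1}G(b)$. We denote by $\dd_i(X,Y)$ the set of values of all fractions from $X$ to $Y$.
\end{defn}

Omitting $G$ from the notation, we have
\begin{eqnarray}
cf^{-1}b+c'f'^{-1}b'&=&\begin{pmatrix}c&c'\end{pmatrix}\begin{pmatrix}f&0\\0&f'\end{pmatrix}^{-1}\begin{pmatrix}b\\b'\end{pmatrix},\label{sum}\\
(c'f'^{-1}b')(cf^{-1}b)&=&\begin{pmatrix}c'&0\end{pmatrix}\begin{pmatrix}f'&-b'c\\0&f\end{pmatrix}^{-1}\begin{pmatrix}0\\b\end{pmatrix}.\label{product}
\end{eqnarray}
Thus $\dd_i$ is an additive category with the same objects as $\cc_i$. Taking a Schur complement, we also have
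\begin{equation}\label{schur}
\rk\begin{pmatrix}f&b\\c&0\end{pmatrix}=\rk f+\rank(cf^{-1}b).
\end{equation}

\begin{prop}\label{division}
\begin{itemize}
\item[(1)] $D_i:=\dd_i(\one_i,\one_i)^{\rm op}$ is a division algebra, and any object $X$ is isomorphic to $\one_i^{\delta(X)}$ in $\dd_i$.
\item[(2)] For $V\in\cc_{ki}$, the functor $V\otimes-$ induces an additive functor $\dd_i\to\dd_k$. These functors compose according to the tensor product, and morphisms in $\cc$ give natural transformations between them.
\end{itemize}
\end{prop}

\begin{proof}
(1) Suppose that the value $t$ of a fraction is invertible over $\ff$. Then so is the block matrix in (\ref{schur}), and $-t^{-1}$ is a block of its inverse. Hence $t$ is an isomorphism in $\dd_i$. Since $\delta(\one_i)=1$, this applies to every non-zero element of $D_i$. It also applies to $G(a)$ for the morphism $a:\one_i^{\delta(X)}\to X$ of \ref{generic}, because a square matrix of distinct variables is invertible by (F2).

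(2) By \ref{rank}, the functor $V\otimes-$ sends fractions to fractions. By \ref{rank} and (\ref{schur}), it sends a fraction of value zero to a fraction of value zero. It commutes with the constructions (\ref{sum}) and (\ref{product}). Applying this to the difference of two fractions, we see that it is well defined on values, and that it is an additive functor. The remaining assertions hold on $\aaa_i$, so they hold for inverses and hence on $\dd_i$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}.}
It is clear that (2) implies (1). Assume (1). For $V\in\cc_{ki}$, put
$$
F(V):=\dd_k(\one_k,V).
$$
This is a $(D_k,D_i)$-bimodule by $a\cdot x\cdot t:=(V\otimes t)xa$. Its left dimension is $\delta(V)$ by \ref{division}(1), and $F$ is a functor by \ref{division}(2). We have $F(\one_i)=D_i$.

For $V'\in\cc_{ij}$, consider the bimodule map
$$
F(V)\otimes_{D_i}F(V')\longrightarrow F(V\otimes V'),\qquad x\otimes y\longmapsto(V\otimes y)x.
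$$
As a map of left modules, it is defined and natural for all $V'\in\dd_i$. It is bijective for $V'=\one_i$, and hence for any $V'$ by \ref{division}(1). These maps are associative and unital by \ref{division}(2). Thus $F$ is monoidal. In particular $F(\overline V)\simeq\Hom_{D_i}(F(V),D_i)$, and the right dimension of $F(V)$ is $\delta(\overline V)$.

It remains to show that $F$ is fully faithful. Since $\cc$ is semisimple, it is enough to consider $V,V'\in\Irr\cc$ lying in the same $\cc_{ki}$. By \ref{division}(1), a bimodule map $F(V)\to F(V')$ is composition with some $\eta\in\dd_k(V,V')$ satisfying
\begin{equation}\label{commute}
\eta(V\otimes t)=(V'\otimes t)\eta\qquad\mbox{for any }t\in D_i.
\end{equation}
Write $\eta$ as the value of a fraction. Choose $s\in\Omega$ with $w_s=\one_i$ such that no arrow of index $s$ occurs in this fraction. Let $t$ be the value of the identity $\one_i\to\one_i\otimes w_s$. Up to a non-zero scalar, $V\otimes t$ is the matrix of variables attached to the unique arrow $V\to V$ of index $s$. The same holds for $V'$, and the two arrows are different if $V\neq V'$.

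By (F2), we may substitute arbitrary elements of $\ff$ for these variables in (\ref{commute}), while all the other variables, and hence $\eta$, remain unchanged. If $V\neq V'$, substituting the identity matrix and the zero matrix gives $\eta=0$. If $V=V'$, then $\eta$ commutes with every $\delta(V)\times\delta(V)$ matrix over $\ff$, so $\eta\in\C$ by (F3). This completes the proof.\qed

\vskip1em
\noindent{\bf Proof of Corollary \ref{main2}.}
Again (2) obviously implies (1). Let $l(X)$ and $r(X)$ be the left and right von Neumann dimensions. They are additive and multiplicative, $l(\overline X)=r(X)$, and $d(X)=\sqrt{l(X)r(X)}$ holds for simple $X$ (see \cite{Bisch,LR}). If $X$ and $Y$ are simple and $X\otimes Y=\bigoplus_aZ_a\neq0$ with $Z_a$ simple, then
$$
\sum_a\sqrt{l(Z_a)r(Z_a)}=d(X)d(Y)=\Bigl(\sum_al(Z_a)\Bigr)^{1/2}\Bigl(\sum_ar(Z_a)\Bigr)^{1/2}.
$$
This is the case of equality in the Cauchy-Schwarz inequality, so $l(Z_a)/r(Z_a)$ does not depend on $a$. Hence $\chi:=\sqrt{l/r}$ is a weight, and $\delta=l$.

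If (1) holds, then \ref{main1} gives $D_N$, $D_M$ and $F$. The $(D_M,D_N)$-bimodule $F({}_ML^2(M)_N)$ has left dimension one. Choosing a basis vector identifies it with $D_M$, and the right action gives an embedding $D_N\to D_M$.\qed

\section{Actions on free skew fields}

In this section we prove \ref{main3}. A square matrix $u$ over a Hopf algebra $H$ is called {\it multiplicative} if $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$ and $\varepsilon(u_{ij})=\delta_{ij}$. If $R$ is an $H$-module algebra, then such a matrix of size $n$ gives an algebra homomorphism
$$
\rho_u:R\to M_n(R),\qquad\rho_u(a):=(u_{ij}\cdot a)_{ij}.
$$

Let $H$ and $V$ be as in \ref{main3}. Since $H$ is of Kac type, it has a basis formed by the entries of a family of multiplicative matrices $u$, including $u=(1)$, such that both $u$ and $(u_{ij}^*)_{ij}$ are unitary \cite{NT}. In particular,
\begin{equation}\label{biunitary}
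\sum_iu_{ij}^*u_{ij'}=\delta_{jj'}\qquad\mbox{and}\qquad\sum_ju_{i'j}^*u_{ij}=\delta_{ii'}.
\end{equation}
Put $R:=T(V)$, and let $\ff$ be its free skew field.

\begin{lemma}\label{honest}
If a square matrix $L$ over $R$ is invertible over $\ff$, then so is $\rho_u(L)$.
\end{lemma}

\begin{proof}
By Higman's trick, we may assume $L=A_0+\sum_vA_vx_v$, where the $A$'s are complex matrices and $(x_v)$ is a finite orthonormal family in $V$. Let $(y_w)$ be an orthonormal basis of the span of all $u_{ij}x_v$. Define matrices $U_{wv}$ by $(U_{wv})_{ij}:=\langle y_w,u_{ij}x_v\rangle$, where the inner product is linear in the second variable. Then
$$
\rho_u(L)=B_0+\sum_wB_wy_w,\qquad B_0:=A_0\otimes1,\quad B_w:=\sum_vA_v\otimes U_{wv}.
$$
The $(j,j')$-entry of $\sum_wU_{wv}^*U_{wv'}$ is $\sum_i\langle u_{ij}x_v,u_{ij'}x_{v'}\rangle$. The $(i,i')$-entry of $\sum_wU_{wv}U_{wv'}^*$ is $\sum_j\langle u_{i'j}x_{v'},u_{ij}x_v\rangle$. By (\ref{biunitary}), both matrices are equal to $\delta_{vv'}1$. Summing over all coefficients, including the constant term, we obtain
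\begin{equation}\label{stochastic}
\sum B^*B=\Bigl(\sum A^*A\Bigr)\otimes1\qquad\mbox{and}\qquad\sum BB^*=\Bigl(\sum AA^*\Bigr)\otimes1.
\end{equation}

Now regard the families $A$ and $B$ as pencils in the category of finite dimensional Hilbert spaces. By (F4), a square linear matrix is invertible over $\ff$ if and only if its pencil is semistable. The map $A\mapsto B$ is linear and sends each orbit into an orbit. By (\ref{stochastic}), it sends balanced pencils to balanced pencils. The assertion follows from \ref{balanced}(2).
\end{proof}

\noindent{\bf Proof of Theorem \ref{main3}.}
By \ref{honest} and (F1), each $\rho_u$ extends to an algebra homomorphism $\ff\to M_n(\ff)$. Define $u_{ij}\cdot a:=\rho_u(a)_{ij}$ for $a\in\ff$, and extend linearly to $H$. Then $h\cdot(ab)=\sum(h_{(1)}\cdot a)(h_{(2)}\cdot b)$ and $h\cdot1=\varepsilon(h)$ hold, and $1\in H$ acts as the identity.

Let $u$ and $u'$ be two matrices of our family, of sizes $n$ and $n'$. Consider the maps
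$$
a\mapsto\bigl(u_{ij}\cdot(u'_{kl}\cdot a)\bigr)_{(i,k),(j,l)}\qquad\mbox{and}\qquad a\mapsto\bigl((u_{ij}u'_{kl})\cdot a\bigr)_{(i,k),(j,l)}.
$$
Both are algebra homomorphisms $\ff\to M_{nn'}(\ff)$. They agree on $R$, so they agree on $\ff$ by (F1). Thus $\ff$ is an $H$-module algebra.

For the last assertion, let $V$ be the regular module $H$ with the inner product given by the Haar state, which is faithful on $H$ \cite{NT}. Then $\ff$ contains the faithful module $V$.\qed

\section{Examples and counterexamples}

We first give two applications of \ref{main1} to categories with infinitely many simple objects.

\begin{ex}
For each integer $n\ge4$, Popa \cite{Popa1} constructed an irreducible subfactor of index $n$ with principal graph $A_\infty$. Its simple bimodules satisfy $X_k\otimes X\simeq X_{k-1}\oplus X_{k+1}$, where $X$ is the generating bimodule or its conjugate. These have left dimensions $1$ and $n$, so all dimensions are integers by induction. By \ref{main2}, there is an extension $D_N\subset D_M$ of left and right degree $n$ whose bimodules form the Temperley-Lieb category. In particular, the $D_N$-bimodule $D_M$ has length two, so there is no proper intermediate division algebra.
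\end{ex}

\begin{ex}
Let $m$ and $n$ be positive integers with $mn\ge4$. Let $\cc$ be the representation category of a free unitary quantum group whose fundamental object $V$ has $d(V)=\sqrt{mn}$. By \cite{Banica}, its Grothendieck ring is the free ring on $V$ and $\overline V$, and $\cc$ is $\Z$-graded with $V$ in degree one. Hence there is a weight with $\chi(V)=\sqrt{m/n}$. Then $\delta(V)=m$ and $\delta(\overline V)=n$, so $\delta$ takes integer values although $d$ need not. We obtain a simple bimodule of left dimension $m$ and right dimension $n$ which generates a category equivalent to $\cc$. Bimodules with prescribed left and right dimensions were first constructed by Schofield \cite{Schofield1,Schofield2}. Here we prescribe the whole tensor category that they generate.
\end{ex}

We close the paper with the counterexamples.

\vskip1em
\noindent{\bf Proof of Theorem \ref{main4}.}
(1) The simple representations of ${\rm O}(2)$ are $\one$, $\det$ and $L_n:=\Ind_{{\rm SO}(2)}^{{\rm O}(2)}z^n$ $(n\ge1)$. Put $\lambda:=(3+\sqrt5)/2$. Let $\delta(X)$ be the trace on $X$ of the element $z=\lambda$ of the complexification of ${\rm SO}(2)$. Then $\delta$ is additive and multiplicative. Its values on simple objects are $1$ and the integers $\lambda^n+\lambda^{-n}=3,7,18,\ldots$.

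Suppose that $F$ is a monoidal functor to $D$-bimodules with left dimension $\delta$. Define $L_n$ by the same formula for all $n\in\Z$. Then $A:=L_0=\one\oplus\det$ is a commutative algebra in $\Rep{\rm O}(2)$. The $L_n$ are $A$-bimodules, and $L_m\otimes_AL_n\simeq L_{m+n}$. The functor $F$ is exact because its source is semisimple. Hence $F(L_2)$ is an invertible bimodule over the ring $B:=F(A)$.

Now $B$ has left dimension two over $D$. So $B$ has length at most two as a left $B$-module, and every simple left $B$-module has dimension at most two over $D$. An invertible bimodule has the same length as $B$. Therefore $F(L_2)$ has left dimension at most four. This contradicts $\delta(L_2)=7$.

(2) The Hopf algebra $H$ of $O_n^+$ is generated by the entries of a multiplicative $n\times n$ matrix $u$, with the relations $uu^t=u^tu=1$ \cite{Wang}. We use the representation given by the Temperley-Lieb braiding. Choose $\alpha\in\C$ with $\alpha^2+\alpha^{-2}=-n$. Define operators on $V=\bigoplus_k\C x_k$ by
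$$
U_{ij}:=\alpha e_{ji}+\alpha^{-1}e_{ij},
$$
where the $e_{ij}$ are matrix units. Both $\sum_kU_{ik}U_{jk}$ and $\sum_kU_{ki}U_{kj}$ are equal to
$$
\delta_{ij}1+(\alpha^2+n+\alpha^{-2})e_{ij}=\delta_{ij}1.
$$
Hence $u_{ij}\mapsto U_{ij}$ makes $V$ an $H$-module and $T(V)$ an $H$-module algebra. We have
$$
u_{ij}\cdot x_1=\alpha\delta_{i1}x_j+\alpha^{-1}\delta_{j1}x_i.
$$
Thus $\rho_u(x_1)$ is supported on its first row and first column. It has rank at most $2<n$ over any division algebra $K\supset T(V)$. If the action extended to $K$, then $\rho_u(x_1^{-1})$ would be an inverse of this matrix, a contradiction.

(3) Let $E\in{\rm GL}_n(\C)$ with $n\ge2$ satisfy $\trace(E^{-1}E^t)=-2$. By a theorem of Bichon \cite{Bichon}, $\Rep{\rm SL}_2$ has a fibre functor which sends the standard representation to $\C^n$. For $n=3$, we may take
$$
E=\begin{pmatrix}0&1&0\\ \mu&0&0\\0&0&1\end{pmatrix}\qquad\mbox{with }\mu+\mu^{-1}=-3.
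$$
Call the resulting functor $\omega_3$, and let $\omega_2$ be the forgetful functor. Put $\Gamma:=({\rm SL}_2\times{\rm SL}_2)\rtimes\Z/2\Z$, where $\Z/2\Z$ exchanges the factors. Restriction to ${\rm SL}_2\times{\rm SL}_2$ followed by $\omega_2\boxtimes\omega_3$ is a fibre functor on $\Rep\Gamma$. Let $H$ be the corresponding Hopf algebra. It is cosemisimple, since its category of finite dimensional comodules is $\Rep\Gamma$.

The non-trivial character $\epsilon$ of $\Z/2\Z$ gives a grouplike element $g\neq1$ with $g^2=1$. Let $X$ be the representation of $\Gamma$ induced from $\C^2\boxtimes\one$. Its restriction is $(\C^2\boxtimes\one)\oplus(\one\boxtimes\C^2)$. There is an isomorphism $X\otimes\epsilon\to X$ which is $1$ on the first summand and $-1$ on the second. Hence $X$ gives a multiplicative $5\times5$ matrix $u$ over $H$ with
$$
(u_{ij}g)_{ij}=JuJ,\qquad J:={\rm diag}(1,1,-1,-1,-1).
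$$

Let $H$ act on a division algebra $K$, and let $y\in K$ satisfy $g\cdot y=-y$. Then $J\rho_u(y)J=-\rho_u(y)$. So the diagonal blocks of $\rho_u(y)$, of sizes two and three, vanish, and $\rho_u(y)$ has rank at most four. Since $\rho_u$ sends non-zero elements to invertible matrices, we have $y=0$. As $g^2=1$, it follows that $g$ acts as the identity. Thus the non-zero Hopf ideal generated by $g-1$ annihilates $K$.\qed

\end{document}
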